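\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\err}{{\rm err}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathbf{i}}

\title{\bf Robust Aggregation on Every Domain:\\ Rules that Tolerate Miscounts Are Almost Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a rule for aggregating evaluations returns a feasible outcome on most profiles. Alekseev and Filmus conjectured that it must be close to a rule that does so on all profiles, with bounds independent of the number of voters. They proved this for binary domains and for a restricted class of non-binary ones. We prove the conclusion on \emph{every} finite domain for every rule whose consistency survives a small rate of independent miscounts. This includes all noise stable rules. We then give a condition on the domain under which the conclusion holds for all rules. The conjecture follows for all domains without an Abelian embedding, and for all pairwise connected domains that are 2-decomposable, are subject to a budget identity, or have a StrongDem aggregator. The proof shows that the low degree statistics of a large electorate are generated by individual ballots and by Gaussian variables, and that the linear relations among these variables can be made to hold on every profile. The conjecture remains open in general for rules that, like parity, rely on an error-free count.
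\end{abstract}

\section{Introduction}

An impossibility theorem concerns rules that never produce an infeasible outcome. A society might well accept a rule that fails once in a million elections. Does it gain anything by this concession? Szegedy and Xu \cite{SX15} identified the rules that never fail with multi-sorted polymorphisms, and they named robustness as one of the further directions of their theory. If every rule that seldom fails is close to one that never fails, then whatever the algebra says about exact aggregation carries over to approximate aggregation.

We use the framework of Dokow and Holzman \cite{DH10a,DH10b}. There are $m$ issues and a finite non-empty {\em domain} $X\subseteq D_1\times\cdots\times D_m$ of admissible ballots, where $D_j=\pr_jX$. We allow the feasible outcomes to form a second finite relation $Y\subseteq C_1\times\cdots\times C_m$. The classical case is $Y=X$.

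\medskip
{\bf Rules and aggregators.} A {\em profile} is $x=(x^{(1)},\ldots,x^{(n)})\in X^n$. Its $j^{\rm th}$ {\em column} $x_j\in D_j^n$ lists the positions of the voters on issue $j$. A {\em rule} is a tuple $f=(f_1,\ldots,f_m)$ of functions $f_j:D_j^n\to C_j$, so issues are decided separately. It is an {\em aggregator} if
\[
(f_1(x_1),\ldots,f_m(x_m))\in Y\qquad\mbox{for every } x\in X^n .
\]
We do not impose unanimity, which concerns a vanishing fraction of the profiles.

\medskip
{\bf Random voters.} Fix a distribution $\mu$ on $X$ with full support and marginals $\mu_j$. Ballots are drawn independently from $\mu$. Rules $f$ and $g$ are {\em $\varepsilon$-close} if $\Pr[f_j(x_j)\ne g_j(x_j)]\le\varepsilon$ for every $j$.

In a {\em miscount of rate $\eta$}, each of the $mn$ entries $x^{(i)}_j$ is independently replaced, with probability $\eta$, by a fresh sample from $\mu_j$. Writing $\tilde x_j$ for the miscounted columns, we put
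\[
\err_\eta(f)=\Pr\big[(f_1(\tilde x_1),\ldots,f_m(\tilde x_m))\notin Y\big].
\]
Thus $\err_0(f)$ is the usual probability of a paradox. A {\em modulus} is a function $\omega:(0,1]\to[0,\infty)$ with $\omega(\eta)\to0$ as $\eta\to0$.

\begin{description}
\item[Tolerance:] A rule $f$ is $(\omega,\delta)$-tolerant if $\err_\eta(f)\le\omega(\eta)+\delta$ for all $\eta\in(0,1]$.
\item[Robustness:] The pair $(X,Y)$ is robust if for every $\mu$ of full support and every $\varepsilon>0$ there is a $\delta>0$ such that, for all $n$, every rule with $\err_0(f)\le\delta$ is $\varepsilon$-close to an aggregator. We call $X$ robust if $(X,X)$ is.
\end{description}

\begin{example}\label{ex:three}
Each voter supports one of three candidates, so $X=\{100,010,001\}$, and $\mu$ is uniform. The short list must be neither empty nor complete, so $Y=\{0,1\}^3\setminus\{000,111\}$. Put a candidate on the list if more than $n/3$ voters support her. When $3\nmid n$ this is an aggregator, because the three counts add up to $n$. Miscounts break this identity, but they cause a paradox with a probability that tends to $0$ with $\eta$, uniformly in $n$.
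\end{example}

\section{Background}

The first robustness results were the quantitative Arrow theorems of Kalai \cite{Kal02}, Mossel \cite{Mos12} and Keller \cite{Kel12}. Nehama \cite{Neh} raised the question for judgment aggregation. It was answered for conjunctions in \cite{FLMM20} and for all binary truth-functional agendas in \cite{CFMMS22}. The most general result we know is the following. Call $X$ {\em flexible} if for every $j$ some element of $X$ stays in $X$ under every change of its $j^{\rm th}$ entry.

\begin{theorem}[Alekseev and Filmus \cite{AF}]\label{AFthm}
Every $X\subseteq\{0,1\}^m$ is robust. Every flexible domain over a finite alphabet is robust.
\end{theorem}

They conjecture that {\em every} finite domain is robust. Filmus \cite{Fil26} has since used the flexible case to prove a quantitative impossibility theorem for the aggregation of classifications.

The proof of Theorem \ref{AFthm} fixes the ballots of a bounded set of influential voters and, apart from parity relations, shows that the remaining outcomes can be chosen freely. Example \ref{ex:three} shows what this misses in general. No voter is influential, the outcomes constrain each other, and consistency rests on a linear identity among the counts. Any repair has to discover such identities, also among statistics of higher degree, and must make them hold on atypical profiles too.

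Our second theorem uses a result from the theory of satisfiable CSPs.

\begin{definition}[Abelian embedding]
A relation $R\subseteq\Sigma_1\times\cdots\times\Sigma_k$ with $\Sigma_j=\pr_jR$ has an {\em Abelian embedding} if there are an Abelian group $A$ and maps $\sigma_j:\Sigma_j\to A$, not all constant, with $\sum_j\sigma_j(a_j)=0$ for all $a\in R$.
\end{definition}

A function on a product space has {\em degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates.

\begin{theorem}[Bhangale, Khot, Liu and Minzer \cite{BKLM}]\label{BKLMthm}
Let $\rho$ be a distribution on $\Sigma_1\times\cdots\times\Sigma_k$ whose support has no Abelian embedding. For every $\varepsilon>0$ there are $d$ and $\beta>0$ such that the following holds for all $n$. If $F_j:\Sigma_j^n\to[-1,1]$ satisfy $|\E_{\rho^n}\prod_jF_j|\ge\varepsilon$, then for each $j$ there is a function $L$ of degree at most $d$ with $\|L\|_2\le1$ and $|\langle F_j,L\rangle|\ge\beta$.
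\end{theorem}

\section{Our Results}

Our main theorem makes no assumption on the domain.

\begin{theorem}\label{main}
For all $X$, $Y$, $\mu$, every modulus $\omega$ and every $\varepsilon>0$ there is a $\delta>0$ such that, for all $n$, every $(\omega,\delta)$-tolerant rule is $\varepsilon$-close to an aggregator.
\end{theorem}

Call $f$ {\em $\omega$-noise stable} if $\Pr[f_j(\tilde x_j)\neq f_j(x_j)]\le\omega(\eta)$ for all $j$ and all miscount rates $\eta$. This is the notion of \cite{BKS99}. For such a rule $\err_\eta(f)\le \err_0(f)+m\,\omega(\eta)$, so we get:

\begin{corollary}\label{stable}
For all $X$, $Y$, $\mu$, $\omega$ and $\varepsilon>0$ there is a $\delta>0$ such that, for all $n$, every $\omega$-noise stable rule with $\err_0(f)\le\delta$ is $\varepsilon$-close to an aggregator.
\end{corollary}

This covers, on every domain, quota rules, weighted plurality with arbitrary weights, any function of a bounded number of linear thresholds (see \cite{BOW10}), and all rules of bounded total influence. Tolerance is much weaker than noise stability: a miscount may change the outcome, as long as it seldom makes the outcome infeasible. On many domains no assumption on the rule is needed at all.

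\begin{definition}[Free sets, unobstructed pairs]
A set $J$ of issues is {\em free} if $\pr_JX$ has no Abelian embedding. The pair $(X,Y)$ is {\em unobstructed} if the following holds. Whenever $\nu$ is a distribution on $Y$ whose marginal on each free set is a product distribution, we have
\[
{\rm supp}\,\nu_1\times\cdots\times{\rm supp}\,\nu_m\subseteq Y .
\]
\end{definition}

\begin{theorem}\label{second}
Every unobstructed pair is robust.
\end{theorem}

Single issues are free, and so are subsets of free sets. A pair $\{j,k\}$ is free exactly when the bipartite graph $\pr_{j,k}X$ is connected. If this holds for all pairs, $X$ is {\em pairwise connected}. Recall that $Y$ is {\em 2-decomposable} if it is the conjunction of its projections to pairs of issues.

\begin{corollary}\label{classes}
In each of the following cases $(X,Y)$ is unobstructed, and hence robust.
\begin{enumerate}
\item $X$ has no Abelian embedding, and $Y$ is arbitrary.
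\item $X$ is pairwise connected and $Y$ is 2-decomposable.
\item $X$ is pairwise connected, and for every issue $k$ there is an identity $\sum_jw_j(c_j)=0$, valid for all $c\in Y$, in which the $w_j$ are real valued and $w_k$ is injective.
\item $X=Y$ is pairwise connected and has an idempotent StrongDem aggregator in the sense of \cite{SX15}.
\item $X=Y\subseteq\{0,1\}^m$ satisfies no parity relation $\sum_{j\in J}x_j\equiv b\pmod 2$ with $J\ne\emptyset$.
\end{enumerate}
\end{corollary}

A flexible domain has no Abelian embedding, so item 1 contains the non-binary part of Theorem \ref{AFthm}. Item 5 is not new. It is the binary part without parity relations, and we list it to show that one criterion accounts for both. Items 2 and 3 allow $X$ to have Abelian embeddings. Our results do not settle the whole conjecture; Section \ref{final} describes what is left.

\medskip
{\bf The method.} We pass to a limit of ever larger electorates. There the low degree statistics of a column are generated by the positions of single voters and by certain {\em primitive} statistics, which are jointly Gaussian. The only constraints linking the primitives of different issues are linear. These constraints come from a finite-dimensional algebra of projections, so they can be imposed exactly in a finite electorate. A small random shift then turns a statement about almost every point of the limit into a statement about every profile.

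Several ingredients have precedents. Ultraproducts were used for removal lemmas by Elek and B.~Szegedy \cite{ES12}, and repair by random sampling appears in Austin and Tao \cite{AT10}. Polynomials were decomposed into nearly independent pieces by Kane \cite{Kan17} and by De and Servedio \cite{DS14}, and an algebraic analogue is in \cite{ESS19}. Lemma \ref{gauss} is a form of the central limit theorems in \cite{dJ90,NP05,DP17}, and we include a proof by the usual Stein argument. The role of pairwise independence echoes Austrin and Mossel \cite{AM09}. What we add is a decomposition that is compatible with all issues at once, and its exact realization on every profile.

\section{The algebra of tallies}

\subsection{Degrees}

Let $V$ be the space of real functions on $(X,\mu)$ with mean zero. For $S\subseteq[n]$ let $V^{\otimes S}$ be the span of the products $\prod_{i\in S}v_i(x^{(i)})$ with $v_i\in V$. Then $L^2(X^n)$ is the orthogonal sum of the spaces
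\[
H_d=\bigoplus_{|S|=d}V^{\otimes S}.
\]
We write $F_S$ and $F^{=d}$ for the components of $F$. All norms are $L^2$ norms unless marked otherwise. By hypercontractivity \cite[Chapter 10]{OD14}, a function $p$ of degree at most $d$ satisfies $\|p\|_4\le C\|p\|$. Here and below $C$ denotes constants that may depend on $\mu$ and on the degrees involved, but not on $n$.

Let $\Pi_j$ be the conditional expectation given the column $x_j$. It preserves each $V^{\otimes S}$ and acts there as the tensor power of one fixed orthogonal projection of $V$.

Let $T_\eta F(x)$ be the mean of $F$ after each ballot is resampled with probability $\eta$. This operator multiplies $H_d$ by $(1-\eta)^d$. On a function of a single column it averages over a miscount. So if $F_{j,c}$ is the indicator of the event $f_j(x_j)=c$, then
\begin{equation}\label{err}
\err_\eta(f)=\sum_{c\notin Y}\E\prod_{j=1}^mT_\eta F_{j,c_j},
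\end{equation}
where $c$ ranges over $C_1\times\cdots\times C_m$.

For $q\in H_a$ and $r\in H_b$ define
\[
q\star r=\sum_{S\cap T=\emptyset}q_S\,r_T=(qr)^{=a+b}.
\]
We have $\|q\star r\|\le\|qr\|\le C\|q\|\|r\|$. Functions of disjoint sets of voters are conditionally independent given $x_j$, so
\begin{equation}\label{star}
\Pi_j(q\star r)=\Pi_jq\star\Pi_jr .
\end{equation}

\subsection{Passing to the limit}

Fix a sequence of electorate sizes $n_s$ and a non-principal ultrafilter $\cU$ on the indices $s$. All limits in $s$ are taken along $\cU$. Let $\Omega$ be the ultraproduct of the spaces $(X^{n_s},\mu^{n_s})$, with its Loeb probability measure (see \cite{ES12}). We need two standard facts.
\begin{itemize}
\item An $L^2$-bounded sequence of functions $G_s$ has a limit $\lim G_s$, which is a random variable on $\Omega$. Taking limits commutes with continuous functions.
\item For such a sequence, $\E\lim G_s=\lim\E G_s$.
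\end{itemize}
In particular, inner products of $L^4$-bounded sequences pass to the limit.

Let $\cH_d$ be the set of limits of $L^2$-bounded sequences $p_s\in H_d$. We call its elements {\em tallies} of degree $d$. By hypercontractivity $\cH_d$ is isometric to the Hilbert space ultraproduct of the spaces $H_d$, so it is closed in $L^2(\Omega)$. The spaces $\cH_d$ are mutually orthogonal, and $\Pi_j$ and $\star$ pass to them. Each $\Pi_j$ remains an orthogonal projection.

Let $\cH$ be the closed span of all $\cH_d$. For a sequence $G=(G_s)$ with values in $[0,1]$, the projection of $\lim G_s$ to $\cH$ is its {\em stable part}
\[
G^\flat=\sum_{d\ge0}\lim G_s^{=d}.
\]

\begin{lemma}\label{flat}
We have $\lim T_\eta G_s\in\cH$ for $\eta>0$, and $\lim T_\eta G_s\to G^\flat$ in $L^2$ as $\eta\to0$. In particular $0\le G^\flat\le1$ and $\E G^\flat=\lim\E G_s$. If the $G_s$ are indicators, then almost surely $\lim G_s=1$ implies $G^\flat>0$.
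\end{lemma}

\begin{proof}
The part of $T_\eta G_s$ of degree above $d$ has norm at most $(1-\eta)^d$. Hence $\lim T_\eta G_s=\sum_d(1-\eta)^d\lim G_s^{=d}$, which gives all claims but the last.

Let $B$ be the set where $G_s=1$ and $T_\eta G_s\le t$. Since $T_\eta$ is positive semidefinite and fixes constants,
\[
\Pr[B]^2\le\langle 1_B,T_\eta1_B\rangle\le\langle1_B,T_\eta G_s\rangle\le t\Pr[B].
\]
So $\Pr[B]\le t$. Taking limits in $s$ and then in $\eta$ gives $\Pr[\lim G_s=1,\ G^\flat<t]\le t$ for every $t>0$.
\end{proof}

\subsection{Primitive tallies}

A {\em limit voter} is a sequence of voters $i_s\in[n_s]$. Two such sequences are identified if they agree for $\cU$-most $s$. The {\em ballot} of a limit voter is the random variable $\lim x^{(i_s)}\in X$. Distinct limit voters have independent ballots with law $\mu$.

\begin{definition}[Primitive tallies]
Let $\cP_1$ be the closed span of the tallies $v(z)$, where $v\in V$ and $z$ is the ballot of a limit voter. For $d\ge2$ let $\cP_d$ be the closed span of all $q\star r$ with $q\in\cH_a$, $r\in\cH_{d-a}$ and $1\le a<d$. The space $\cK_d$ of {\em primitive} tallies is the orthogonal complement of $\cP_d$ in $\cH_d$.
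\end{definition}

\begin{lemma}[Generation lemma]\label{gen}
Each $\Pi_j$ maps $\cK_d$ into itself. Every tally in $\Pi_j\cH_d$ is measurable with respect to the $j^{\rm th}$ positions of limit voters together with the tallies in $\Pi_j\cK_1,\ldots,\Pi_j\cK_d$.
\end{lemma}

\begin{proof}
The projection $\Pi_j$ preserves $\cP_d$. This is clear for $d=1$ and follows from (\ref{star}) for $d\ge2$. Being self-adjoint, it preserves $\cK_d$ too.

Since $\Pi_j\cH_d=\Pi_j\cK_d+\Pi_j\cP_d$, it remains to treat the images of the spanning elements of $\cP_d$. We use induction on $d$. For $d=1$ the tally $\Pi_jv(z)$ is a function of the $j^{\rm th}$ position of $z$. For $d\ge2$ the tally $\Pi_j(q\star r)$ equals the ordinary product of $\Pi_jq$ and $\Pi_jr$ minus the components of that product of degree below $d$. Both factors and all these components lie in spaces $\Pi_j\cH_e$ with $e<d$.
\end{proof}

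To see what primitivity means in coordinates, fix an orthonormal basis of $V$. A {\em word} $\alpha$ of length $d$ assigns a basis vector to each of $d$ voters. The corresponding products $v_\alpha$ form an orthonormal basis of $H_d$, and we write $p=\sum_\alpha p(\alpha)v_\alpha$. We put $p(\alpha\cup\beta)=0$ if the words $\alpha$ and $\beta$ share a voter. For a set $Z$ of voters let $\|p\|_Z^2$ be the sum of $p(\alpha)^2$ over the words that involve all of $Z$.

If $p=\lim p_s\in\cK_d$, then the following hold.
\begin{enumerate}
\item[(P1)] For $1\le a<d$, the matrix $(p_s(\alpha\cup\beta))$, indexed by the words $\alpha$ of length $a$ and $\beta$ of length $d-a$, has operator norm tending to $0$.
\item[(P2)] $\max_i\|p_s\|_{\{i\}}\to0$.
\end{enumerate}
Indeed, the matrix in (P1) represents the bilinear form $(q,r)\mapsto\langle p_s,q\star r\rangle$. If its norm did not tend to $0$, unit maximizers $q_s,r_s$ would give an element of $\cP_d$ that is not orthogonal to $p$. The same argument gives (P2) for $d=1$. For $d\ge2$, the number $\|p_s\|_{\{i\}}^2$ is a sum of $\dim V$ squared row norms of the matrix with $a=1$.

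\begin{lemma}\label{prod}
If $\lim p_s\in\cK_d$, $\lim q_s\in\cK_e$ and $0<h<d+e$, then $\|(p_sq_s)^{=h}\|\to0$.
\end{lemma}

\begin{proof}
We drop the index $s$ and bound $\E[pqw]$ uniformly over unit vectors $w\in H_h$. Expand all three functions in words. A term $\E[v_\alpha v_\beta v_\gamma]$ vanishes unless every voter that occurs does so at least twice, and every voter that occurs exactly twice carries the same basis vector both times.

Group the remaining terms according to the set $Z$ of voters that occur three times and the restrictions $\alpha_0,\beta_0,\gamma_0$ of the three words to $Z$. One group contributes the bounded factor $\E[v_{\alpha_0}v_{\beta_0}v_{\gamma_0}]$ times
\begin{equation}\label{trace}
\sum_{\kappa,\lambda,\tau}p(\alpha_0\cup\kappa\cup\lambda)\;q(\beta_0\cup\kappa\cup\tau)\;w(\gamma_0\cup\lambda\cup\tau).
\end{equation}
The lengths of the words $\kappa,\lambda,\tau$ are determined by $d,e,h$ and $|Z|$. The sum (\ref{trace}) is the trace of a product of three matrices, whose Hilbert--Schmidt norms are at most $C\|p\|_Z$, $C\|q\|_Z$ and $C\|w\|_Z$. Such a trace is at most the operator norm of any one factor times the Hilbert--Schmidt norms of the other two.

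By the Cauchy--Schwarz inequality, the groups with $Z\ne\emptyset$ contribute at most
\[
C\sum_{Z\neq\emptyset}\|p\|_Z\|q\|_Z\|w\|_Z\le C\max_i\|p\|_{\{i\}}\,\|q\|\,\|w\| ,
\]
which tends to $0$ by (P2). If $Z=\emptyset$, then $\kappa$ is non-empty because $h<d+e$, and $\lambda$ or $\tau$ is non-empty because $h>0$. So (P1) applies to the matrix of $p$ or to that of $q$.
\end{proof}

\begin{lemma}[Gaussian lemma]\label{gauss}
Let $p=\sum_dp_d$ be a finite sum with $p_d\in\cK_d$, and let $\psi$ be a function of the ballots of finitely many limit voters. Then for all real $t$
\[
\E[\psi\,e^{\ii tp}]=\E[\psi]\;e^{-t^2\|p\|^2/2},\qquad\mbox{where }\ii=\sqrt{-1}.
\]
Thus the primitive tallies are jointly Gaussian and independent of the ballots of limit voters.
\end{lemma}

\begin{proof}
We work with representing sequences and drop the index $s$. Let $\Delta_iF=F(x)-F(x')$, where $x'$ is $x$ with ballot $i$ resampled. Let $\partial_iF=\E'\Delta_iF$, where $\E'$ averages over the new ballot. The operator $N=\sum_i\partial_i$ multiplies $H_d$ by $d$. For $F=\psi e^{\ii tp}$ we therefore have
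\[
d\,\E[p_dF]=\sum_i\E[F\,\partial_ip_d]=\tfrac12\sum_i\E[\Delta_ip_d\,\Delta_iF].
\]
If $\psi$ does not involve voter $i$, then $\Delta_iF=F\cdot\big(\ii t\,\Delta_ip+O(t^2|\Delta_ip|^2)\big)$. The error terms add up to at most a constant times
\[
\sum_i\|\Delta_ip_d\|\,\|\Delta_ip\|_4^2\le C\max_i\|p_d\|_{\{i\}}\sum_i\|p\|_{\{i\}}^2 ,
\]
which tends to $0$ by (P2). The finitely many voters involved in $\psi$ contribute $o(1)$, again by (P2). Hence
\[
d\,\E[p_dF]=\ii t\sum_e\E[F\,\Gamma_{d,e}]+o(1),\qquad\mbox{where }\ \Gamma_{d,e}=\tfrac12\sum_i\E'[\Delta_ip_d\,\Delta_ip_e].
\]
Expanding the product gives $\E'[\Delta_ip_d\,\Delta_ip_e]=p_d\,\partial_ip_e+p_e\,\partial_ip_d-\partial_i(p_dp_e)$, so
\[
\Gamma_{d,e}=\tfrac12\,(d+e-N)(p_dp_e).
\]
The operator $d+e-N$ kills the component of degree $d+e$. By Lemma \ref{prod}, only the constant component survives in the limit. So $\Gamma_{d,e}$ tends in $L^2$ to $d\|p_d\|^2$ if $e=d$, and to $0$ otherwise.

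In the limit we obtain $\E[p_dF]=\ii t\|p_d\|^2\,\E F$. Summing over $d$ shows that $u(t)=\E[\psi e^{\ii tp}]$ satisfies $u'(t)=-t\|p\|^2u(t)$, which proves the formula.
\end{proof}

\subsection{Exact linear relations}

Call a subspace $W\subseteq\cK_d$ {\em invariant} if $\Pi_jW\subseteq W$ for all $j$. Suppose that $W$ is also finite-dimensional. Define the $W$-valued random vector $\xi_W$ on $\Omega$ by requiring that, for each $w\in W$, the inner product $\langle\xi_W,w\rangle$ is the random variable $w$. By Lemma \ref{gauss}, $\xi_W$ is a standard Gaussian vector in $W$.

The next lemma is the step that reaches all profiles.

\begin{lemma}[Lifting lemma]\label{lift}
Every element of $\cK_d$ lies in a finite-dimensional invariant subspace. For every such subspace $W$ there are maps $\xi^s_W:X^{n_s}\to W$ such that $\lim\xi_W^s=\xi_W$ almost surely and, for every $s$ and $j$, the vector $\Pi_j\xi_W^s(x)$ depends only on the column $x_j$.
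\end{lemma}

\begin{proof}
Together with the operators $\Pi_j$, the space $H_d$ is an orthogonal sum of copies of $V^{\otimes d}$, one for each $d$-set of voters. So every linear relation among products of the $\Pi_j$ that holds on $V^{\otimes d}$ holds on $H_d$, and hence on $\cH_d$. The $\Pi_j$ therefore generate a finite-dimensional algebra of operators on $\cH_d$. This proves the first claim.

Choose linear maps $M_s:W\to H_d$ with $\lim M_sw=w$ for all $w\in W$. Then the Hilbert--Schmidt norm of $\Pi_jM_s-M_s\Pi_j$ tends to $0$. Consider the linear operator
\[
M\longmapsto(\Pi_jM-M\Pi_j)_{j\le m}
\]
on ${\rm Hom}(W,H_d)$. It is an orthogonal sum of copies of one operator on the finite-dimensional space ${\rm Hom}(W,V^{\otimes d})$. So its non-zero singular values are bounded below independently of $s$. Let $M_s'$ be the orthogonal projection of $M_s$ to its kernel. Then $\|M'_s-M_s\|\to0$, and $\Pi_jM'_s=M'_s\Pi_j$ holds exactly.

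Define $\xi_W^s$ by $\langle\xi_W^s(x),w\rangle=(M'_sw)(x)$. Its limit is $\xi_W$, and
\[
\langle\Pi_j\xi^s_W(x),w\rangle=(M_s'\Pi_jw)(x)=(\Pi_jM_s'w)(x).
\]
The right hand side is a function of $x_j$.
\end{proof}

\section{Repairing a rule}

Let $f^s$ be a sequence of rules with $n_s$ voters. Let $F_{j,c}=(F^s_{j,c})$ be the sequence of indicators of the events $f_j^s(x_j)=c$, and put $h_{j,c}=F_{j,c}^\flat$. One may think of $h_{j,c}$ as the chance that issue $j$ is decided as $c$ after a very slight miscount. These functions are non-negative and $\sum_ch_{j,c}=1$.

\begin{proposition}\label{repair}
Suppose that
\begin{equation}\label{hyp}
\prod_{j=1}^mh_{j,c_j}=0\quad\mbox{almost surely, for every }c\notin Y.
\end{equation}
Then for every $\varepsilon>0$ the rule $f^s$ is $\varepsilon$-close to an aggregator for $\cU$-most $s$.
\end{proposition}

\begin{proof}
{\em Step 1: coordinates for the limit.} Each $h_{j,c}$ is a sum of tallies from the spaces $\Pi_j\cH_d$. By Lemma \ref{gen} it is measurable, up to a null set, with respect to countably many $j^{\rm th}$ positions of limit voters and countably many primitive tallies fixed by $\Pi_j$. Collect these limit voters and tallies for all $j$ and $c$.

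The orthogonal complement in $\cK_d$ of an invariant subspace is invariant. So, treating the collected tallies one at a time with Lemma \ref{lift}, we find countably many mutually orthogonal finite-dimensional invariant subspaces such that each collected tally lies in a finite sum of them.

List the ballots of the distinct collected limit voters and the vectors $\xi_W$ of these subspaces in one sequence
\[
\zeta=(\zeta_1,\zeta_2,\ldots).
\]
We allow $W=0$, so that the sequence is infinite. By Lemma \ref{gauss} the $\zeta_r$ are independent. Each has law $\mu$ or is a standard Gaussian vector. Let $\theta$ be the law of $\zeta$.

Let $\pi_j$ act on a ballot by taking its $j^{\rm th}$ position, on a vector by $\Pi_j$, and on a sequence term by term. If a collected tally $w$ is fixed by $\Pi_j$, so are its components $w_W\in W$, and $w=\sum_W\langle\Pi_j\xi_W,w_W\rangle$. Hence there are Borel functions $\varphi_{j,c}$ with $h_{j,c}=\varphi_{j,c}(\pi_j\zeta)$ almost surely.

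Each $\zeta_r$ has a finite counterpart $\zeta^s_r(x)$, namely the ballot $x^{(i_s)}$ or the vector $\xi^s_W(x)$ of Lemma \ref{lift}. We have $\lim\zeta_r^s=\zeta_r$, and $\pi_j\zeta^s_r(x)$ depends only on $x_j$.

\medskip
{\em Step 2: lists.} Put $\Lambda_j(u)=\{c\in C_j:\varphi_{j,c}(u)>0\}$. Call a sequence $z$ {\em good} if all the lists $\Lambda_j(\pi_jz)$ are non-empty and their product is contained in $Y$. By (\ref{hyp}), $\theta$-almost every $z$ is good. By Lemma \ref{flat},
\begin{equation}\label{inlist}
\lim f^s_j\in\Lambda_j(\pi_j\zeta)\quad\mbox{almost surely.}
\end{equation}

\medskip
{\em Step 3: an aggregator.} Fix an integer $R\ge 2$, and draw $z'$ from $\theta$ independently of everything else. For a sequence $z$ define $z*z'$ by
\[
(z*z')_r=\begin{cases}
z_r&\mbox{if $r\le R$ and the $r^{\rm th}$ term is a ballot,}\\
\sqrt{1-R^{-2}}\;z_r+R^{-1}z'_r&\mbox{if $r\le R$ and the $r^{\rm th}$ term is a vector,}\\
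z'_r&\mbox{if $r>R$.}
\end{cases}
\]
For every {\em fixed} $z$, the law of $z*z'$ is absolutely continuous with respect to $\theta$. Indeed, $\mu$ has full support, the finitely many shifted Gaussian vectors have densities, and the tail has the correct law.

For a given $s$ there are only finitely many profiles. So for almost every $z'$, the sequence $\zeta^s(x)*z'$ is good for {\em all} $x\in X^{n_s}$. For such a $z'$ put
\[
L_j(x_j)=\Lambda_j\big(\pi_j(\zeta^s(x)*z')\big).
\]
This depends only on $x_j$, because each $\Pi_j$ is linear. Let $g_j(x_j)=f^s_j(x_j)$ if this value belongs to $L_j(x_j)$, and let $g_j(x_j)$ be the first element of $L_j(x_j)$ in some fixed order otherwise. On every profile the outcome of $g$ lies in $\prod_jL_j(x_j)\subseteq Y$. Thus $g$ is an aggregator.

\medskip
{\em Step 4: the aggregator is close to the rule.} The function
\[
z\longmapsto\Pr_{z'}\big[c\notin\Lambda_j(\pi_j(z*z'))\big]
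\]
is bounded and depends only on $z_1,\ldots,z_R$. It is continuous, since translating a Gaussian measure is continuous in total variation. Therefore
\begin{equation}\label{dist}
\lim_s\ \Pr_{x,z'}\big[g_j(x_j)\ne f_j^s(x_j)\big]=\Pr\big[\lim f^s_j\notin\Lambda_j(\pi_j(\zeta*z'))\big].
\end{equation}
By (\ref{inlist}), the right hand side is at most the probability that $\Lambda_j(\pi_j(\zeta*z'))\ne\Lambda_j(\pi_j\zeta)$.

Both $\zeta$ and $\zeta*z'$ have law $\theta$, and each term of $\zeta*z'$ tends in probability to the corresponding term of $\zeta$ as $R\to\infty$. The indicator of any Borel set can be approximated in $L^1(\theta)$ by bounded continuous functions of finitely many terms. It follows that (\ref{dist}) tends to $0$ as $R\to\infty$.

Choose $R$ so that the sum of (\ref{dist}) over $j$ is less than $\varepsilon$. Then for $\cU$-most $s$, a set of $z'$ of positive measure gives a rule $g$ that is $\varepsilon$-close to $f^s$. By Step 3, almost all of these are aggregators.
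\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, then for every $s$ there is an $(\omega,1/s)$-tolerant rule $f^s$ that is not $\varepsilon$-close to any aggregator. By (\ref{err}), for every $\eta>0$,
\[
\sum_{c\notin Y}\E\prod_j\lim T_\eta F^s_{j,c_j}\le\omega(\eta).
\]
Let $\eta\to0$. The factors lie in $[0,1]$ and converge in $L^2$ to the $h_{j,c_j}$, by Lemma \ref{flat}. This gives (\ref{hyp}), and Proposition \ref{repair} yields a contradiction.
\end{proof}

\section{Unobstructed domains}

We keep the notation of the previous section. The following lemma says that a slight resampling of the ballots affects the issues of a free set independently.

\begin{lemma}\label{indep}
If $J$ is free, then $\big(\prod_{j\in J}F_{j,c_j}\big)^\flat=\prod_{j\in J}h_{j,c_j}$ for every $c$.
\end{lemma}

\begin{proof}
We may assume $|J|\ge2$. Drop $s$ and the $c_j$ from the notation. Put $G=\prod_{j\in J}F_j$ and $G_\gamma=\prod_{j\in J}T_\gamma F_j$ for $0<\gamma<1$. By Lemma \ref{flat}, $\lim G_\gamma\to\prod_jh_j$ in $L^2$ as $\gamma\to0$.

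First we show that $\prod_jh_j\in\cH$. If $x'$ arises from $x$ by resampling ballots at rate $\eta$, then
\[
\E\big(T_\gamma F_j(x)-T_\gamma F_j(x')\big)^2=2\sum_d\big(1-(1-\eta)^d\big)(1-\gamma)^{2d}\|F_j^{=d}\|^2\le 2\eta/\gamma .
\]
Hence $\|G_\gamma-T_\eta G_\gamma\|\le m\sqrt{2\eta/\gamma}$. As $\lim T_\eta G_\gamma\in\cH$ and $\cH$ is closed, we get $\lim G_\gamma\in\cH$, and then $\prod_jh_j\in\cH$.

Next we show that $\|T_{1/2}(G-G_\gamma)\|\to0$ as $\gamma\to0$, uniformly in the number of voters. By telescoping, $G-G_\gamma=\sum_{k\in J}U_k$. Here $U_k$ is a product of functions bounded by $1$, one for each issue in $J$, and its factor for issue $k$ is $F_k-T_\gamma F_k$. We have
\[
\|T_{1/2}U_k\|^2=\E[U_k(x)U_k(x')],
\]
where $x'$ arises by resampling at rate $3/4$. This is a correlation of $2|J|$ functions under a power of a fixed distribution with support $\pr_JX\times\pr_JX$. That support has no Abelian embedding: fixing either factor shows that the maps on the other one are constant. The part of $F_k-T_\gamma F_k$ of degree at most $d$ has norm at most $d\gamma$. So Theorem \ref{BKLMthm} shows that the correlation tends to $0$ with $\gamma$, uniformly in the number of voters.

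Since $T_{1/2}$ multiplies $H_d$ by $2^{-d}$, it follows that $\lim G-\prod_jh_j$ is orthogonal to every $\cH_d$. Thus $\prod_jh_j$ is the projection of $\lim G$ to $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Otherwise there are $\mu$, $\varepsilon$ and rules $f^s$ with $\err_0(f^s)\le1/s$ that are not $\varepsilon$-close to aggregators. For $c\in C_1\times\cdots\times C_m$ put
\[
\nu(c)=\Big(\prod_{j=1}^mF_{j,c_j}\Big)^\flat .
\]
By Lemma \ref{flat} and the linearity of the stable part, $\nu$ is a random probability distribution. It is almost surely supported on $Y$, because $\sum_{c\notin Y}\E\,\nu(c)=\lim\err_0(f^s)=0$. By linearity again, its marginal on a set $J$ is $(\prod_{j\in J}F_{j,c_j})^\flat$.

So $\nu_j(c)=h_{j,c}$, and by Lemma \ref{indep} the marginal on every free set is almost surely a product. Since $(X,Y)$ is unobstructed, (\ref{hyp}) holds. This contradicts Proposition \ref{repair}.
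\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}, except item 4]
Let $\nu$ be a distribution on $Y$ that is a product on every free set.

In item 1 the set of all issues is free, so $\nu$ is a product.

In item 2, $\nu$ is pairwise independent. So any two entries of a tuple in $\prod_j{\rm supp}\,\nu_j$ occur together in an element of $Y$, and the tuple lies in $Y$.

In item 3, pairwise independence gives
\[
0={\rm Var}_\nu\sum_jw_j=\sum_j{\rm Var}_\nu\, w_j .
\]
So $\nu_k$ is a point mass for every $k$, and $\nu$ is a point mass on $Y$.

In item 5, let $I$ be the set of issues on which $\nu$ is not constant. It suffices to show that $I$ is free. If it is not, take a minimal non-free $J\subseteq I$. Then $\nu$ is a product on each proper subset of $J$, so $\pr_JX$ contains an endpoint of every edge of the cube $\{0,1\}^J$. By minimality, all the maps of an Abelian embedding of $\pr_JX$ are non-constant, so $\pr_JX$ never contains both endpoints of an edge. Hence $\pr_JX$ is a parity class, which was excluded.
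\end{proof}

\section{Examples}

None of the following domains is flexible, and those that are not binary fall outside Theorem \ref{AFthm}. By Corollary \ref{classes} all of them are robust.

\begin{example}[Pairwise distinctness]
Let $X$ consist of the tuples of $m\ge2$ distinct elements of $D$, where $|D|\ge\max(m,3)$. A ballot assigns different people to $m$ offices. This is the domain of \cite[Section 8]{SX15}. It is pairwise connected and 2-decomposable, so item 2 applies. When $|D|=m$ it has Abelian embeddings, since the sum of the entries is constant.
\end{example}

\begin{example}[Budgets]
Let $X=\{x\in\{0,\ldots,q\}^m:\sum_jx_j=b\}$ with $m\ge3$ and $0<b<mq$. Each projection to two issues is a band containing at least two consecutive values of $x_j+x_k$, and is therefore connected. Item 3 applies.
\end{example}

\begin{example}[Perfect groups]
Let $X=\{(a,b,ab):a,b\in G\}$ for a non-trivial finite perfect group $G$. An Abelian embedding would give a non-trivial homomorphism from $G$ to an Abelian group. So item 1 applies, with any $Y$.
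\end{example}

\medskip
{\bf Removal lemmas.} Take $Y=\{0,1\}^m\setminus\{(1,\ldots,1)\}$ and let $f_j$ be the indicator of a set $A_j\subseteq D_j^n$. Our results then say the following. If a random profile has $x_j\in A_j$ for all $j$ with probability at most $\delta$, then after deleting measure at most $\varepsilon$ from each $A_j$ no such profile is left. This holds for arbitrary sets when $X$ has no Abelian embedding, and for $\omega$-noise stable sets on every $X$. For two issues, a removal lemma of this kind is due to Friedgut and Regev \cite{FR18}.

\section{Degrees of democracy}

It remains to prove item 4 of Corollary \ref{classes}. The {\em influence} of a voter on $f_j$ is the probability that resampling her position changes the value of $f_j$. An aggregator for $X=Y$ is {\em idempotent} if $f_j(a,\ldots,a)=a$ for all $j$ and all $a\in D_j$.

We need only one property of the StrongDem condition. By a theorem of Kun and M.~Szegedy (\cite{KS09}, as stated in \cite[Section 12]{SX15}), a StrongDem operation generates, by composition, operations whose influences are all arbitrarily small. Compositions of idempotent aggregators are idempotent aggregators. So item 4 follows from item 1 and the next lemma.

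\begin{lemma}
Let $X$ be pairwise connected. Suppose that for every issue $j$ there are idempotent aggregators whose $j^{\rm th}$ components have arbitrarily small maximal influence. Then $X$ has no Abelian embedding.
\end{lemma}

\begin{proof}
Let $\sigma$ be an Abelian embedding, and suppose without loss of generality that $\sigma_1$ is not constant. Let $f$ be an idempotent aggregator and put $u_j=\sigma_j\circ f_j$. Then $\sum_ju_j(x_j)=0$ on every profile, and $u_1$ is not constant.

Choose distinct voters $i_2,\ldots,i_m$. For each voter $i_j$ choose two ballots that agree on issue $j$, and fix all other ballots. The alternating sum over the $2^{m-1}$ resulting profiles kills $u_2,\ldots,u_m$, and hence also $u_1$. Since the graphs $\pr_{1,j}X$ are connected, telescoping along paths shows that every $(m-1)$-fold difference of $u_1$ in distinct variables vanishes.

Let $S$ be a largest set of voters in which some iterated difference of $u_1$ is not identically zero. Then $1\le|S|\le m-2$. By maximality, this difference does not depend on the variables outside $S$. So however those are fixed, $f_1$ is a non-constant function of the variables in $S$. Resampling the voters in $S$ therefore changes $f_1$ with probability at least $\alpha^{2m}$, where $\alpha$ is the least atom of $\mu_1$. Some voter in $S$ then has influence at least $\alpha^{2m}/m$. This bound does not depend on $f$, a contradiction.
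\end{proof}

\section{Final notes and future research}\label{final}

Proposition \ref{repair} shows where a counterexample to the conjecture of Alekseev and Filmus would have to lie. It must violate (\ref{hyp}): its consistency must break down, with probability bounded away from zero, under miscounts whose rate tends to zero.

We know two ways for an aggregator to be this fragile. It may count modulo an integer, or evaluate a modular polynomial of higher degree. Or several issues may share information and process it in an arbitrary way. For the second kind, take
\[
X=\{((a,b),(b,c),(c,a)):a,b,c\in\{0,1\}\},\qquad Y=\{0,1\}^3\setminus\{111\}.
\]
The robustness of this pair under the uniform distribution is the triangle removal lemma. Particular cases of both kinds are thus known, but we have no argument that treats them together on an arbitrary domain.

Our proofs use compactness and give no explicit value of $\delta$. It would be interesting to make Corollary \ref{stable} effective, perhaps starting from the decompositions in \cite{Kan17,DS14}.

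\end{document}
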